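\documentclass{amsproc}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\Int}{{\rm Int}}
\newcommand{\Fr}{{\rm Fr}}

\begin{document}

\title[Minimal sets realizing rotation numbers]{Minimal sets realizing
prime end and pointwise rotation numbers of annular homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 37E30, secondary 37E45.}
\keywords{continuum, rotation set, prime end rotation number,
minimal set, bounded deviation, transverse foliation}

\begin{abstract}
Consider a homeomorphism of the closed annulus, isotopic to the identity,
and an invariant continuum $X$ which cuts the annulus into two domains
$U_\pm$. We show that the frontier of $U_\pm$ contains a minimal set all
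of whose points rotate with the prime end rotation number of $U_\pm$.
Unless the whole frontier rotates at this speed, the minimal set can be
chosen with bounded deviations. We also show that the rotation number of
any point of $X$, or of the annulus, is realized by a minimal set in $X$,
respectively in the annulus. This answers a question left open by Handel
in 1990.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $f$ is a homeomorphism of $A=S^1\times[-1,1]$ isotopic to the
identity, where $S^1=\R/\Z$, and $\tilde f$ is a fixed lift of $f$ to
$\tilde A=\R\times[-1,1]$. We write $\pi:\tilde A\to A$ for the covering
map, $p$ for the first coordinate of $\tilde A$, and $T$ for the unit
translation in this coordinate. For $n\in\Z$ the displacement
$$
u_n=p\circ\tilde f^n-p
$$
descends to $A$. The {\em rotation number} of a point $x$ is
$\lim_{n\to+\infty}u_n(x)/n$, if the limit exists, and that of an
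invariant probability $\mu$ is $\mu(u_1)$. The rotation numbers of the
invariant probabilities on a nonempty compact invariant set $\Lambda$ form
a compact interval $\tilde\rho(\Lambda)$, the {\em rotation set} of
$\Lambda$. We say that $\Lambda$ {\em realizes} $\alpha$ if
$\tilde\rho(\Lambda)=\{\alpha\}$. This means that every point of $\Lambda$
has rotation number $\alpha$, and it forces $u_n/n\to\alpha$ uniformly on
$\Lambda$. Every minimal subset of $\Lambda$ then realizes $\alpha$ too.

Let $X\subset\Int A$ be an invariant continuum whose complement consists
of two domains $U_\pm$, containing the boundary circles
$\partial_\pm A=S^1\times\{\pm1\}$ respectively. Adding the circle of
prime ends to $U_\pm$ gives a closed annulus, to which $f$ extends
(\cite{Ma}). Let $\check U_\pm$ be its universal cover. The restriction of
$\tilde f$ to $\pi^{-1}(U_\pm)$ extends to $\check U_\pm$, and the
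rotation number of this extension on the line of prime ends is the
{\em prime end rotation number} $\check\rho_\pm$. A point of the frontier
$\Fr(U_\pm)$ is {\em accessible} if it is the endpoint of a path otherwise
contained in $U_\pm$.

Matsumoto \cite{M} proved that $\check\rho_\pm\in\tilde\rho(X)$. Our first
result strengthens this as follows.

\begin{Theorem}\label{t1}
The number $\check\rho_\pm$ is realized by a minimal set contained in
$\Fr(U_\pm)$. More precisely, either $\Fr(U_\pm)$ itself realizes
$\check\rho_\pm$, or there is a sign $\varepsilon\in\{1,-1\}$ such that
\begin{equation}\label{e1}
\sup_{n\geq0}\,\lvert u_{\varepsilon n}(y)-\varepsilon n\check\rho_\pm\rvert<\infty
\end{equation}
for every accessible point $y\in\Fr(U_\pm)$. In the latter case
$\Fr(U_\pm)$ contains a minimal set on which the functions
$u_n-n\check\rho_\pm$, $n\in\Z$, are uniformly bounded.
\end{Theorem}

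Matsumoto's theorem had been obtained for cofrontiers in \cite{BG} and for
area preserving maps in \cite{FL}, and it was reproved in \cite{HC1}. The
closest earlier work is that of Hern\'andez-Corbato \cite{HC2}. He showed
that all accessible points rotate at the speed $\check\rho_\pm$ in one of
the two directions of time, and that some ergodic measure on $\Fr(U_\pm)$
has this rotation number. His results give the first assertion of
Theorem~\ref{t1} when $\check\rho_\pm$ is rational. They give \eqref{e1}
when some {\em accessible} point fails to rotate at this speed; in
Theorem~\ref{t1} any point of the frontier will do.

The first alternative cannot be omitted. Handel's minimal pseudo-circle
\cite{H1} has a single, irrational, rotation number but is not
semiconjugate to a rotation. By the Gottschalk--Hedlund theorem \cite{GH}
none of its points satisfies \eqref{e1}. Nor can one require \eqref{e1}
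for both signs, as Birkhoff attractors show (\cite[Section 1]{HC2}).

The second result extends the realization to every number for which it
can possibly hold.

\begin{Theorem}\label{t2}
Let $Z$ be either $A$ or $X$. If some point of $Z$ has rotation number
$\alpha$, then $\alpha$ is realized by a minimal set contained in $Z$.
\end{Theorem}

Handel \cite{H2} proved this for $Z=A$ outside a discrete set of values
$\alpha$, and Koropecki \cite{K} did the same for $Z=X$. Whether
exceptional values exist was left open in both papers; see also the
introduction of \cite{CT}. They were excluded by Le Calvez \cite{L1} for
area preserving diffeomorphisms, and by Conejeros and Tal \cite{CT} for
area preserving homeomorphisms and for certain regions of instability.
Pir\'an \cite{Pi} has a realization theorem inside the chaotic seas of
nonwandering homeomorphisms. Theorem~\ref{t2} needs no such hypothesis.

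Call $X$ a {\em circloid} if it has no proper subcontinuum which cuts $A$
into two domains as above. Koropecki \cite{K} showed that the rotation
numbers of the points of $X$ form a closed set. He also showed that this
set contains every rational in $\tilde\rho(X)$ if $X$ is a circloid or if
$f|_X$ is chain recurrent. Hence we obtain the following.

\begin{Corollary}
If $X$ is a circloid, or if $f|_X$ is chain recurrent, then every number
in $\tilde\rho(X)$ is realized by a minimal set in $X$. This applies in
particular to every real number between $\check\rho_-$ and $\check\rho_+$.
\end{Corollary}

By symmetry we need only prove Theorem~\ref{t1} for the lower domain. We
put $U=U_-$, $Y=\Fr(U)$, $\rho=\check\rho_-$, $\tilde U=\pi^{-1}(U)$,
$\tilde Y=\pi^{-1}(Y)$ and $b=\pi^{-1}(\partial_-A)$. We identify
$\check U=\check U_-$ with $\R\times[-1,0]$ so that $T$ is again the unit
translation and the prime ends form $\R\times\{0\}=\R$. The first
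coordinate of $\check U$ is denoted by $\check p$. Thus $p-\check p$
descends to a continuous, possibly unbounded, function on $U$.

\section{Proof of Theorem \ref{t1}}

Besides the basic theory of prime ends, the proof uses one theorem of
Franks (\cite[Theorem 2.2 and Corollary 2.4]{F}).

\begin{theorem}\label{franks}
If $\Lambda\subset A$ is a compact invariant chain transitive set, then
every rational in $\tilde\rho(\Lambda)$ is the rotation number of a
periodic point in $A$.
\end{theorem}

The plan is as follows. If $Y$ carries a rotation number other than
$\rho$, we find a set $B$ which hides one of its iterates from an observer
on $b$. The part of $\tilde U$ lying in front of $B$ is then mapped into
itself in one direction of time, and we show that $p-\check p$ is bounded
there. This is in the spirit of the crosscut arguments of \cite{KLN}, and
our intersection numbers play the role of the relative winding numbers of
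\cite{HC2}.

We begin with a two-sided version of the modifications of $f$ used in
\cite{FL} and \cite{M}.

\begin{lemma}\label{modify}
Given $\eta>0$, one can change $f$ outside a neighbourhood of $X$ so that
the rotation number of any recurrent point of $U_\pm$, if it exists, is
within $\eta$ of $\check\rho_\pm$.
\end{lemma}

{\sc Proof:}
We treat $U_-$. Take an integer $N>2/\eta$, let $\check f$ be the
extension of $\tilde f$ to $\check U$, and let $\varphi$ be its
restriction to the line of prime ends. The homeomorphism
$H=\frac1{3N}\sum_{i=0}^{3N-1}\varphi^i$ commutes with $T$ and satisfies
$|H\circ\varphi-H-\rho|<1/(3N)$. Use $H\circ\check p$ as the new first
coordinate. Then, for some $\delta\in(0,1)$, the map
$g=\check f-(\rho,0)$ changes the first coordinate by less than $1/(3N)$
on $\R\times[-\delta,0]$.

For $i\in\Z$ draw the vertical segment from $(i/N,-1)$ up to its first
point $g(\xi_i,-\delta)$ on the line $g(\R\times\{-\delta\})$. Since
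$|\xi_i-i/N|<1/(3N)$, the $\xi_i$ increase. The segments cut the region
under the line into Jordan domains. By the Schoenflies theorem we can
redefine $g$ on $\R\times[-1,-\delta]$, equivariantly, so that it maps the
rectangles $[\xi_i,\xi_{i+1}]\times[-1,-\delta]$ onto these domains. The
new $g$ changes the first coordinate by at most $2/N$ everywhere. Replace
$\check f$ by $g+(\rho,0)$. Along the return times of a recurrent point of
$U$, the displacements measured by $p$ and by the first coordinate of
$\check U$ differ by a bounded amount. The lemma follows.
\qed
\smallskip

An {\em access} is a path $\gamma:[0,1]\to\tilde A$ with $\gamma(0)\in b$,
$\gamma([0,1))\subset\tilde U$ and $\gamma(1)\in\tilde Y$. Viewed in
$\check U$, it converges to a prime end $\xi(\gamma)\in\R$
(\cite[Proposition 2.14]{Po}). A {\em block} is a compact path connected
set $E\subset\R\times(-1,1)$ which meets both $\tilde U$ and $\tilde Y$.
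It is {\em free} if $E\cap T^jE=\emptyset$ for all $j\neq0$.

For a block $E$, let $V(E)$ be the component of
$\tilde U\setminus\bigcup_jT^jE$ containing $b$. It is open and
$T$-invariant. Its frontier in $\tilde U$, denoted by $\partial V(E)$, is
nonempty and lies in $\bigcup_jT^jE$, so it meets $E$. If $E$ is free, let
$\Theta(E)$ be the set of the prime ends $\xi(\gamma)$, where $\gamma$ is
an access which misses $T^jE$ for all $j\ne0$ and satisfies
$\gamma([t,1])\subset E$ for some $t<1$.

We write $\gamma\cdot\gamma'$ for the mod $2$ intersection number of two
paths, each of which misses the endpoints of the other. For compact paths
in $\tilde U$ it is the same in $\tilde A$ as in $\check U$.

\begin{lemma}\label{theta}
Let $E$ be a free block.
\\
(1) If a path in $E$ starts on $\partial V(E)$ and meets $\tilde Y$
exactly at its endpoint, then the prime end to which it converges lies in
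$\Theta(E)$. Moreover $\Theta(C)\cap\Theta(E)\neq\emptyset$ for every
block $C\subset E$ which meets $\partial V(E)$.
\\
(2) The set $\Theta(E)$ is nonempty and has diameter at most $1$.
\end{lemma}

{\sc Proof:}
The initial point of the path in (1) has a connected open neighbourhood in
$\tilde U$ which misses $\bigcup_{j\neq0}T^jE$, and this neighbourhood
meets $V(E)$. So the path is the final part of an access missing
$\bigcup_{j\neq0}T^jE$. Taking the path inside $C$ gives the second
assertion of (1), and the case $C=E$ gives $\Theta(E)\neq\emptyset$.

Suppose that $\xi_0,\xi_1\in\Theta(E)$ and $\xi_1>\xi_0+1$. Join the two
accesses along $b$ and push the result off $b$. We get a path
$\kappa=c_0\,\delta\,c_1$ in $\check U$ from $\xi_0$ to $\xi_1$. Here
$c_0$ and $c_1$, apart from their ends on the line of prime ends, lie in
$E$, and $\delta$ is a compact path in $\tilde U$ which misses
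$T^{\pm1}E$. The ends of $\kappa$ and $T\kappa$ alternate, so
$$
\delta\cdot T\delta=\kappa\cdot T\kappa=1 .
$$
On the other hand, a path in $E$ closes $\delta$ up to a loop $\ell$ in
$\tilde A$. Since $E$ is free and $\delta$ misses $T^{\pm1}E$, we have
$\delta\cdot T\delta=\ell\cdot T\ell=0$. This is a contradiction.
\qed

\begin{lemma}\label{bounded}
If a block $D$ is not free, then $p-\check p$ is bounded on $V(D)$.
\end{lemma}

{\sc Proof:}
Choose an access $\gamma=\delta c$, where $\delta$ is a compact path in
$\tilde U$ ending at a point $e\in D$, and $c\subset D$. Take $j>0$ with
$D\cap T^jD\neq\emptyset$, and a path $a$ in $D\cup T^jD$ from $e$ to
$T^je$. The concatenation $\omega=\delta\,a\,(T^ja)(T^{2j}a)\cdots$ starts
on $b$, and $p\to+\infty$ along it. Put $M_1=\min p(\omega)$ and
$M_2=\sup\check p(\gamma)$.

Suppose that a point $x\in V(D)\setminus b$ has $p(x)<M_1$ and
$\check p(x)>M_2$. Join $x$, by a path $\lambda$ in $V(D)\setminus b$, to
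a point $x'$ near $b$ with $p(x')<M_1$ and $\check p(x')<\inf\check
p(\gamma)$. Both ends of $\lambda$ lie in the half strip $\{p<M_1\}$, so
$\lambda\cdot\omega=0$ in $\tilde A$. In $\check U$ the path $\gamma$
joins the two boundary lines and the ends of $\lambda$ are on opposite
sides of it, so $\lambda\cdot\gamma=1$. But $\lambda$ misses all
translates of $D$, so both numbers equal $\lambda\cdot\delta$. Hence no
such $x$ exists.

Every point of $V(D)$ has a translate with $M_1-1\leq p<M_1$. Therefore
$\check p-p\leq M_2-M_1+1$ on $V(D)$. The lower bound is obtained in the
same way with $T^{-j}$.
\qed

\begin{lemma}\label{hide}
Let $n,m\geq1$ and $k$ be integers, let $G=\tilde f^nT^{-k}$, and let $B$
be a block such that
\\
(a) $B\cap GB\neq\emptyset$,
\\
(b) $B\cup GB$ is disjoint from its image by $T^{jm}$ for every $j\neq0$,
and
\\
(c) $|n\rho-k|\geq3m$.
\\
Then there is a sign $\varepsilon$ such that \eqref{e1} holds for
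$y=\pi(\gamma(1))$ whenever $\gamma$ is an access which misses
$\bigcup_jT^jB$.
\end{lemma}

{\sc Proof:}
Replacing $T,p,\check p$ by $T^m,p/m,\check p/m$, we may assume $m=1$. Then
$E=B\cup GB$ is a free block. The map $G$ acts on the line of prime ends
with rotation number $\chi$, $|\chi|\geq3$, and
\begin{equation}\label{e2}
|G^i(\xi)-\xi-i\chi|<1\qquad(\xi\in\R,\ i\in\Z).
\end{equation}
Since $\Theta(GB)=G\Theta(B)$, Lemma \ref{theta} (2) shows that every
point of $\Theta(B)$ is at distance more than $1$ from every point of
$\Theta(GB)$. Consequently
\begin{equation}\label{e3}
\mbox{for no free block $D$ does $\Theta(D)$ meet both $\Theta(B)$ and
$\Theta(GB)$.}
\end{equation}

Put $V=V(E)$. By \eqref{e3} and Lemma \ref{theta} (1), $\partial V$ meets
exactly one of $B$ and $GB$. Suppose first that it meets $B$. Then
$\partial V\subset\bigcup_jT^jB$, so $V=V(B)$. Also $V\subset V(GB)=GV(B)$.
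Thus $G^{-1}V\subset V$.

We claim that $p-\check p$ is bounded on $V$. Let $\gamma'$ be an access
which defines a point of $\Theta(GB)$. As $GB\cap\tilde U$ is disjoint
from the closure of $V$, there is a last time $t<1$ at which $\gamma'$ is
in this closure, and $\gamma'(t)\in\partial V$. The block
$D=E\cup\gamma'([t,1])$ misses $V$, so $V(D)=V$. If $D$ were free, Lemma
\ref{theta} (1) would show that $\Theta(D)$ contains $\xi(\gamma')$ and
meets $\Theta(B)$, contrary to \eqref{e3}. So Lemma \ref{bounded} applies
to $D$, and $|p-\check p|\leq M$ on $V$ for some $M$.

Now let $\gamma$ be as in the statement. Then $\gamma([0,1))\subset V$,
and so $G^{-i}\gamma([0,1))\subset V$ for all $i\geq0$. Passing to the
endpoints gives
$$
|p(G^{-i}\gamma(1))-G^{-i}\xi(\gamma)|\leq M .
$$
By \eqref{e2}, $u_{-in}(y)+in\rho$ is bounded for $i\geq0$. This is
\eqref{e1} with $\varepsilon=-1$.

If $\partial V$ meets $GB$, the same argument applied to $G^{-1}$, the
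block $GB$ and the access $G\gamma$ gives \eqref{e1} with $\varepsilon=1$.
\qed
\smallskip

We now prove Theorem \ref{t1}. The set $Y$ is a continuum separating
$\partial_-A$ from $\partial_+A$. The components of $A\setminus Y$ which
contain neither circle are open discs. Since the theorem only concerns
$U$, we may replace $X$ by the union of $Y$ and these discs.

Assume that $Y$ does not realize $\rho$. Then some ergodic measure on $Y$,
and hence some recurrent point $z_0\in Y$, has a rotation number
$\beta\neq\rho$. Choose rationals $r_1<\beta<r_2$, different from
$\check\rho_+$, such that
\begin{equation}\label{e4}
{\rm dist}(\rho,[r_1,r_2])\geq4(r_2-r_1).
\end{equation}
By Lemma \ref{modify} we may assume that no periodic point outside $X$ has
rotation number $r_1$ or $r_2$.

We are going to find a point $z\in\tilde Y$ and a set $a$ with the
following properties. The set $a$ is either $\{z\}$ or an arc ending at
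$z$ and otherwise disjoint from $\tilde U\cup\tilde Y$. For every
sufficiently small $s>0$, the union $B_s$ of $a$ and the closed disc of
radius $s$ about $z$ satisfies the hypotheses of Lemma \ref{hide} for some
$n,k,m$.

\smallskip
{\sc Case 1}. {\em Some periodic point has rotation number $r_1$ or
$r_2$}. A lift $x\in\pi^{-1}(X)$ of this point is fixed by some
$G=\tilde f^nT^{-k}$. After passing to a power we have $|n\rho-k|\geq3$.
If $x\in\tilde Y$, put $z=x$ and $a=\{z\}$. Otherwise $x$ lies in a
component $\Delta$ of $\tilde A\setminus\tilde Y$ which is $G$-invariant
and projects injectively to $A$. Let $a$ be an arc from $x$ to a point
$z\in\tilde Y$ with $a\setminus\{z\}\subset\Delta$.

The set $a\cup Ga$ is disjoint from its translates. Indeed, otherwise
$Gz=T^jz$ with $j\neq0$. Then $a\cup G^2a$ contains an arc from $z$ to
$T^{2j}z$ whose interior is in $\Delta$. This arc projects to a simple
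closed curve of degree $2j$ in $A$, which is impossible. By compactness,
$B_s\cup GB_s$ is also disjoint from its translates for small $s$. As
$x\in B_s\cap GB_s$, the hypotheses hold with $m=1$.

\smallskip
{\sc Case 2}. {\em No periodic point has rotation number $r_1$ or $r_2$}.
Let $z$ be a lift of $z_0$ and $a=\{z\}$. We claim that for small $s$,
\begin{equation}\label{e5}
n\geq1\ \mbox{ and }\ \tilde f^nB_s\cap T^kB_s\neq\emptyset
\quad\Longrightarrow\quad r_1<k/n<r_2 .
\end{equation}
If not, there are points $x_i\to z$ with $T^{-k_i}\tilde f^{n_i}x_i\to z$
and $k_i/n_i\notin(r_1,r_2)$. Along a subsequence, the orbit segments
$\{f^j\pi(x_i)\}_{0\leq j<n_i}$ converge in the Hausdorff metric to a
compact invariant chain transitive set $\Lambda\ni z_0$. The uniform
measures on these segments accumulate on an invariant measure on $\Lambda$
whose rotation number is outside $(r_1,r_2)$. Since
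$\beta\in\tilde\rho(\Lambda)$, this interval contains $r_1$ or $r_2$,
contrary to Theorem \ref{franks}.

Fix a small $s<1/2$. As $z_0$ is recurrent, there is
$G=\tilde f^nT^{-k}$ with $n(r_2-r_1)\geq3$ and
$B_s\cap GB_s\neq\emptyset$. Let $m=\lceil n(r_2-r_1)\rceil$. By
\eqref{e5}, $GB_s$ can meet $T^jB_s$ only if $|j|<m$, which gives (b). By
\eqref{e4}, $|n\rho-k|\geq4n(r_2-r_1)\geq3m$, which is (c).

\smallskip
In either case Lemma \ref{hide} assigns a sign to each small $s$. Let
$\varepsilon$ be a sign which occurs for arbitrarily small $s$. An access
to a lift of a point $y\neq\pi(z)$ misses all translates of $a$, hence all
translates of $B_s$ for small $s$. So \eqref{e1} holds for every
accessible $y\neq\pi(z)$.

Suppose that $y=\pi(z)$ is accessible. If $f(y)\neq y$, then \eqref{e1}
holds for $f(y)$, hence for $y$. If $f(y)=y$, let $G=\tilde fT^{-k}$ fix
$z$ and let $\gamma$ be an access to $z$. For each $i$, both $\xi(\gamma)$
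and $\xi(G^i\gamma)$ belong to $\Theta(E)$, where $E$ is a sufficiently
small closed disc about $z$. Thus $|G^i\xi(\gamma)-\xi(\gamma)|\leq1$ for
all $i$. So $\rho=k$, and \eqref{e1} is trivial.

Finally take any accessible $y$, and let $M$ be the supremum in
\eqref{e1}. On the $\omega$-limit set of $y$ for $f^\varepsilon$ we have
$|u_n-n\rho|\leq2M$ for all $n\in\Z$. Any minimal subset of it has the
required properties. This proves Theorem \ref{t1}.

\section{Proof of Theorem \ref{t2}}

We use the following part of Handel's theorem \cite{H2}.

\begin{theorem}\label{handel}
If some point of $A$ has rotation number $\alpha$, then so does some
ergodic invariant probability. If $\alpha$ is rational, so does some
periodic point.
\end{theorem}

We also need Atkinson's theorem \cite{A}, in this form. Let $\mu$ be an
ergodic probability for a homeomorphism of a compact metric space, and
consider a continuous function of mean zero. Then $\mu$-almost every point
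$y$ has a sequence of times $n_i\to+\infty$ along which its orbit tends to
$y$ and the Birkhoff sums tend to $0$.

In \cite{AZ}, \cite{LT1} and \cite{CT}, extremal rotation numbers are
realized by combining Atkinson's theorem with a global bound on the
deviations. No such bound holds in general. Instead we collect the points
near which orbits return with unbounded deviation, and we show that either
these points realize $\alpha$ or a horseshoe does. The horseshoe comes from
the next lemma. For a given $\alpha$ we write $e_n=u_n-n\alpha$.

\begin{lemma}\label{closing}
Let $\alpha>0$ be irrational. Let $x\in A$ be recurrent for $f$ and
$f^{-1}$, with a negative rotation number. Suppose that for every
neighbourhood $W$ of $x$ and every $C>0$ there are a recurrent point
$y\in W$ and $n\geq1$ such that $f^n(y)\in W$ and $e_n(y)>C$. Then some
compact invariant set realizes $\alpha$.
\end{lemma}

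Let us first deduce Theorem \ref{t2}, beginning with $Z=A$. By Theorem
\ref{handel} we may assume that $\alpha$ is irrational, and that it is the
rotation number of an ergodic measure $\mu$. Let $\Lambda$ be the support
of $\mu$. Suppose, for a contradiction, that no compact invariant set
realizes $\alpha$.

Let $\Lambda_0$ be the set of the points $y\in\Lambda$ such that for every
$q\geq1$ there are multiples $n_i\to+\infty$ of $q$ with $f^{n_i}(y)\to y$
and $e_{n_i}(y)\to0$. This set is invariant. Since $e_n/n\to0$ almost
everywhere, $e_q$ has mean zero on each ergodic component of $\mu$ for
$f^q$. By Atkinson's theorem $\Lambda_0$ has full measure, so it is dense
in $\Lambda$. For an open set $W$ put
$$
R_q(W)=\{e_n(y)\mid n>0,\ q\mbox{ divides }n,\ y\in\Lambda_0\cap W,\
f^n(y)\in W\}.
$$
With $y$, $n$ and $n_i$ as above, the numbers $e_{n_i-n}(f^ny)$ belong to
$R_q(W)$ for large $i$ and tend to $-e_n(y)$. Hence $R_q(W)$ is bounded
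above if and only if it is bounded below.

Let $D_q$ be the set of the points of $\Lambda$ such that $R_q(W)$ is
unbounded for every open neighbourhood $W$. It is closed. It is
$f$-invariant because $|e_n\circ f-e_n|\leq2\max|e_1|$.

We claim that $D_q\neq\emptyset$. Otherwise $\Lambda$ is covered by open
sets $W_1,\dots,W_l$ with $R_q(W_i)\subset[-C,C]$ for some $C>0$. Take a
finite segment of an $f^q$-orbit in $\Lambda_0$. Its first point lies in
some $W_i$. Go to the last point of the segment in $W_i$, make one more
step, and repeat. Each $W_i$ is used at most once, so
$$
|e_{qn}|\leq l\,(C+\max|e_q|)\qquad(n\geq0)
$$
on $\Lambda_0$, and hence on $\Lambda$. Then $\Lambda$ realizes $\alpha$,
contrary to our assumption.

Since $D_{qq'}\subset D_q\cap D_{q'}$, the compact invariant set
$D=\bigcap_qD_q$ is nonempty. It does not realize $\alpha$, so it carries
an ergodic measure $\nu$ with rotation number $\beta\neq\alpha$. Reversing
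the orientation of $S^1$ does not change $D$, so we may assume
$\beta<k/q<\alpha$ for some integers $k$ and $q\geq1$. Choose a
$\nu$-typical point $x\in D$, which has rotation number $\beta$ and is
recurrent for $f^q$ and $f^{-q}$. As $x\in D_q$, Lemma \ref{closing}
applies to $f^q$, the lift $\tilde f^qT^{-k}$ and the number $q\alpha-k$.
It yields a compact $f^q$-invariant set. The union of its $f$-iterates
realizes $\alpha$ for $\tilde f$, a contradiction. So some compact
invariant set, and hence some minimal set, realizes $\alpha$.

Now let $Z=X$. If $\alpha=\check\rho_\pm$, use Theorem \ref{t1}. Otherwise
modify $f$ by Lemma \ref{modify} so that no recurrent point outside $X$
has rotation number $\alpha$. By the case $Z=A$, the modified map has a
minimal set realizing $\alpha$. All its points are recurrent, so it is
contained in $X$, where $f$ has not been changed.

\medskip
It remains to prove Lemma \ref{closing}. Extend $f$ to the open annulus
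$S^1\times\R$ by repeating the boundary maps on the circles outside $A$.
The vertical retraction onto $A$ commutes with $f$ and preserves $u_n$, so
it suffices to find the required set in the open annulus.

We recall the forcing theory of Le Calvez and Tal \cite{LT1,LT2}. By
\cite{BCL} and \cite{L2} there are a maximal isotopy from the identity to
$f$, which lifts to an isotopy from the identity to $\tilde f$, and an
oriented foliation transverse to it. The foliation is defined on the
complement of the set of points fixed throughout the isotopy. Those points
have rotation number $0$, so $x$ is not one of them. Let $P$ be the
universal cover of the component of this complement which contains $x$.
Let $\Pi$ be the covering group and $h$ the lift of $f$ to $P$ given by the
isotopy. The inclusion lifts to a map $\iota:P\to\R^2$ with
$$
\iota\circ h=\tilde f\circ\iota,\qquad
\iota\circ\tau=T^{d(\tau)}\circ\iota\quad(\tau\in\Pi),
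$$
where $d:\Pi\to\Z$ is a homomorphism.

The leaves in $P$ are Brouwer lines of $h$. A path in $P$ is
{\em transverse} if it crosses the leaves from right to left. Between two
of its points it meets exactly the leaves which separate them. Two
transverse paths are {\em equivalent} if they meet the same leaves. Each
$z\in P$ has a {\em trajectory}, a transverse path $\gamma_z:\R\to P$ with
$\gamma_z(n)=h^n(z)$, unique up to equivalence. A path equivalent to some
$\gamma_z|_{[0,n]}$ is {\em admissible of order $n$}.

Let $\phi,\psi,\psi'$ be distinct leaves, none of which separates the
other two. Join $\psi$ and $\psi'$ to $\phi$ by disjoint paths which meet
the three leaves only at their ends. We say that $\psi$ is {\em above}
$\psi'$ relative to $\phi$ if the path from $\psi$ arrives at a later point
of the oriented leaf $\phi$. Two transverse paths meeting $\phi$
{\em intersect transversally on} $\phi$ if, in a suitable order, the
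following holds. Before $\phi$, the first meets a leaf above one met by the
second; after $\phi$, the second meets a leaf above one met by the first.
By sliding along the leaves one may always assume that the two paths meet
$\phi$ at the same point.

The four parts of the next theorem are Lemma 17, Proposition 20 and
Proposition 2 of \cite{LT1}, and Theorem M (2) of \cite{LT2}. For (3) the
two ends of the annulus are regarded as singular points of a foliation of
the sphere.

\begin{theorem}\label{forcing}
(1) For every compact subpath $\kappa$ of $\gamma_z$ there is $N$ such
that $\gamma_{z'}|_{[-N,N]}$ has a subpath equivalent to $\kappa$ for all
$z'$ near $z$.
\\
(2) Let $\gamma_1,\gamma_2$ be admissible of orders $n_1,n_2$ and
intersect transversally on $\phi$. Then the path which follows $\gamma_1$
up to $\phi$ and $\gamma_2$ afterwards is admissible of order $n_1+n_2$.
\\
(3) Let $z$ project to a point recurrent for $f$ and $f^{-1}$. If
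$\gamma_z$ intersects no $\tau\gamma_z$, $\tau\in\Pi$, transversally, then
it is equivalent to a complete lift $\R\to P$ of a simple transverse loop.
\\
(4) Let $\gamma$ be admissible of order $n$, and let $\tau\in\Pi$. Suppose
that $\gamma$ and $\tau\gamma$ intersect transversally on a leaf through
$\gamma(t)$ and $\tau\gamma(s)$, where $s<t$. Then for every irrational
$\lambda\in[0,1/n]$, the map induced by $h$ on the annulus
$P/\langle\tau\rangle$ has a nonempty compact invariant set all of whose
points have rotation number $\lambda$ with respect to $h$ and $\tau$.
\end{theorem}

Call $\gamma$ {\em fast} if the hypothesis of (4) holds with
$d(\tau)>n\alpha$. In that case we can take $\lambda=\alpha/d(\tau)$, and
the set given by (4) projects to a compact invariant set in $S^1\times\R$
which realizes $\alpha$. Our task is therefore to find a fast path.

Fix a lift of $x$ to $P$, again denoted by $x$. The hypothesis of the
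lemma has the following consequence.

\smallskip\noindent
$(*)$ {\em For every compact subpath $\kappa$ of $\gamma_x$ and every
$C\geq0$ there are $\tau\in\Pi$ and an admissible path $\gamma$ of order
$n$, with $d(\tau)>n\alpha+C$, which runs along $\kappa$ and later along
$\tau\kappa$, up to equivalence. Moreover $\gamma$ is a part of the
trajectory of a lift of a recurrent point.}

\smallskip\noindent
Indeed, take $N$ and a small disc $W\ni x$ in $P$ as in (1), with
$\iota(W)$ of diameter less than $1$. There are a lift $y\in W$ of a
recurrent point, $n'\geq1$ and $\tau\in\Pi$ with $h^{n'}(y)\in\tau W$, and
with $e_{n'}$ as large at this point as we please. In particular we may
assume $n'>2N$. Since $d(\tau)\geq n'\alpha+e_{n'}-1$, the path
$\gamma=\gamma_y|_{[-N,n'+N]}$ has the stated properties.

\smallskip
{\sc Case 1}. {\em The trajectory $\gamma_x$ intersects $\sigma\gamma_x$
transversally for some $\sigma\in\Pi$}. Choose a compact subpath $\kappa$
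of $\gamma_x$ which intersects $\sigma\kappa$ transversally, and apply
$(*)$ with $C=|d(\sigma)|$. The late part $\tau\kappa$ of $\gamma$
intersects transversally the early part $\tau\sigma\kappa$ of
$\tau\sigma\gamma$, and $d(\tau\sigma)>n\alpha$. So $\gamma$ is fast.

\smallskip
{\sc Case 2}. {\em There is no such $\sigma$}. By (3), $\gamma_x$ is
equivalent to a lift $\Gamma$ of a simple transverse loop $\Gamma_0$. We
have $\Gamma(t+1)=\sigma\Gamma(t)$ for some $\sigma\in\Pi$. Let $\phi_t$ be
the leaf through $\Gamma(t)$, said to be of {\em level} $t$, and let $\BB$
be the open set $\bigcup_t\phi_t$. We shall sort paths by the sides on which
they enter and leave $\BB$, a device borrowed from \cite{LT1,LT2} and
\cite{CT}.

The loop $\Gamma_0$ separates the annulus, and the leaves cross it in one
direction only. So a leaf meets it at most once. It follows that
$\tau\BB\cap\BB=\emptyset$ unless $\tau$ is a power of $\sigma$. In
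particular, consider the returns $h^{n_i}(x)\in\tau_iW$ to a small disc
$W\subset\BB$ about $x$. They have $\tau_i=\sigma^{j_i}$, and
$j_i\to+\infty$ because the level tends to $+\infty$ along $\gamma_x$.
Since the rotation number of $x$ is negative, we get
\begin{equation}\label{e6}
d(\sigma)<0 .
\end{equation}

Call the side of $\Gamma$, or of $\Gamma_0$, into which the leaves point
the {\em upper} side, and the other the {\em lower} side. Let $O$ be the
projection of $\BB$. Its complement in the annulus is the disjoint union of
two closed sets $O^+$ and $O^-$, lying on the upper and lower side of
$\Gamma_0$.

A transverse path lies in $\BB$ during a single interval of time, on which
its level increases. If the path is defined at the lower end of this
interval and is outside $\BB$ there, we say that it {\em enters} $\BB$. It
does so through a leaf on the upper or the lower side of $\Gamma$, which
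projects into $O^+$ or $O^-$ accordingly. The infimum of its levels is the
{\em entry level}. We define {\em leaving} and the {\em exit level} in the
same way.

For the trajectory of a lift of a recurrent point, entry and exit levels
are finite. Indeed, by (1) any compact subpath projects, up to equivalence,
into a closed transverse loop. Such a loop meets a given leaf only finitely
many times, because its winding number is bounded and jumps in the same
direction at each crossing along the leaf (\cite[Section 3]{LT1}). A
subpath with unbounded levels would meet infinitely many of the leaves
$\phi_j$, $j\in\Z$, and these all project to one leaf.

Suppose that a path enters $\BB$ through a leaf $\psi$, at a finite level
$v$, and then meets $\phi_t$. None of $\psi,\phi_v,\phi_t$ separates the
other two. The part of the path from $\psi$ to $\phi_t$ can be slid along
the leaves so as to avoid $\Gamma$. Comparing it with $\Gamma|_{[v,t]}$, we
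see that $\psi$ is above $\phi_v$ relative to $\phi_t$ if it is on the
upper side, and below $\phi_v$ if it is on the lower side. The same holds
for exits. This gives two criteria, for finite levels $v<t<w$.

\smallskip\noindent
(i) {\em Suppose that $\gamma_1$ enters $\BB$ at level $v$ and meets
$\phi_w$, that $\gamma_2$ meets $\phi_v$ and leaves $\BB$ at level $w$,
and that this entry and this exit are on the same side. Then $\gamma_1$
and $\gamma_2$ intersect transversally on $\phi_t$.}

\smallskip\noindent
(ii) {\em Suppose that $\gamma_1$ enters $\BB$ at level $v$ and leaves it
at level $w$ on the opposite side. Then $\gamma_1$ intersects transversally
on $\phi_t$ every path which meets both $\phi_v$ and $\phi_w$.}

\smallskip
{\sc Case 2.1}. {\em No projected trajectory of a recurrent point meets
both $O^+$ and $O^-$}. Apply $(*)$ with $\kappa=\Gamma|_{[0,1]}$ and
$C=0$. If $\tau$ were a power of $\sigma$, it would be a positive power,
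and \eqref{e6} would give $d(\tau)<0$. Hence $\tau\BB\cap\BB=\emptyset$.
So $\gamma$ leaves $\BB$ at a finite level $w>1$, and $\tau^{-1}\gamma$
enters $\BB$ at a finite level $v<0$. By the hypothesis of this case, the
two events are on the same side.

Choose $j\in\Z$ with $v<w+j\leq v+1$. Then $j<v<0$ and $w+j<1$. The path
$\tau^{-1}\gamma$ meets the levels in $(v,1]$, and $\sigma^j\gamma$ meets
those in $[j,w+j)$. By (i) they intersect transversally. Thus $\gamma$,
during its visit to $\tau\BB$, intersects transversally the image by
$\tau\sigma^j$ of its earlier visit to $\BB$. By \eqref{e6},
$$
d(\tau\sigma^j)=d(\tau)+j\,d(\sigma)>n\alpha .
$$
So $\gamma$ is fast.

\smallskip
{\sc Case 2.2}. {\em The projected trajectory of some recurrent point
meets both $O^+$ and $O^-$}. By (1) it meets each of them at arbitrarily
large times, so it passes through $O$ in both directions. We obtain an
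admissible path $\delta_1$, of order $n_1$, which enters $\BB$ on the upper
side and leaves it on the lower side. We also obtain an admissible path
$\delta_2$, of order $n_2$, which does the opposite. After applying powers
of $\sigma$, we may assume that for some $L>0$ the entry and exit levels of
$\delta_1$ lie in $(-L,0)$, and those of $\delta_2$ in $(0,L)$.

Apply $(*)$ with $\kappa=\Gamma|_{[-L,L]}$ and $C=(n_1+n_2)\alpha$. By
(ii), $\delta_1$ intersects the part $\kappa$ of $\gamma$ transversally,
and $\tau\delta_2$ intersects the part $\tau\kappa$ transversally. Let
$\gamma'$ follow first $\delta_1$, then $\gamma$, then $\tau\delta_2$,
switching at these two intersections. By two applications of (2), it is
admissible of order $n+n_1+n_2$.

The path $\gamma'$ enters $\BB$ on the upper side at a level $v\in(-L,0)$,
and meets all levels in $(v,L]$. The path $\tau^{-1}\gamma'$ leaves $\BB$
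on the upper side at a level $w\in(0,L)$, and meets all levels in
$[-L,w)$. By (i) they intersect transversally on $\phi_0$. Hence $\gamma'$
and $\tau\gamma'$ intersect transversally on $\tau\phi_0$, and $\gamma'$
meets $\phi_0$ before $\tau\phi_0$. Since $d(\tau)>(n+n_1+n_2)\alpha$, the
path $\gamma'$ is fast.

\smallskip
A fast path exists in every case. This proves Lemma \ref{closing}, and
with it Theorem \ref{t2}.

\end{document}
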